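\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\II}{\mathbb I}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Periodic points of bi-dual intersection operators\\
by reversed Steiner symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\ge3$ and $1\le m\le n-2$. Y.~Lin proved that centered balls are
the only star bodies that some iterate of the bi-dual intersection
operator $\II_m$ maps to a dilate of themselves. We give a short proof
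of this theorem in which the only geometric inequality is that of Brunn
and Minkowski. The idea is to run continuous Steiner symmetrization
backwards. The chords then move apart and never collide, and the
deformation factors into a shrinking of the chords followed by a linear
map. As a result, no regularity of fixed points and no symmetrization
theory for Lipschitz star bodies is needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

The bi-dual intersection operators of Cai, Leng, Wu and Xi
\cite{CLWX1,CLWX2} arise by differentiating moments of the volumes of
central sections. Their fixed points are stationary for such a moment
at prescribed volume, so the sharp inequalities that identify the
maximizers do not classify them. Lin \cite{Lin} recently obtained the
classification for one family of these operators by first showing that
fixed points are smooth and then symmetrizing them. The purpose of this
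paper is to prove his theorem by working directly with a continuous
radial function.

\subsection{The operator and the main theorem}

A \emph{star body} is a set
$K=\{rv:v\in\Sph^{n-1},\ 0\le r\le\rho_K(v)\}$ whose radial function
$\rho_K$ is positive and continuous. Let $\nu$ be the Haar probability
on the Grassmannian $G(n,m)$, let $\nu_v$ be the invariant probability
on the $m$-planes through $v$, and let $\sigma_j$ be the area of
$\Sph^{j-1}$. We write $|A|$ for the volume of $A$ and $|A\cap\xi|$ for
the $m$-dimensional volume of a section. The operator $\II_{m,q}$ of
\cite{CLWX2} is defined by
\begin{equation}\label{eq:operator}
 \rho_{\II_{m,q}K}(v)^{n-m}
 =\frac{\sigma_m}{\sigma_n}\int_{\xi\ni v}|K\cap\xi|^{q-1}\,d\nu_v(\xi),
 \qquad v\in\Sph^{n-1},
\end{equation}
and $\II_m$ stands for $\II_{m,m+1}$.

\begin{theorem}[Lin {\cite[Theorem 1.1]{Lin}}]\label{thm:main}
Let $n\ge3$, $1\le m\le n-2$ and $k\ge1$ be integers. A star body
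$K\subset\R^n$ satisfies $\II_m^{\,k}K=cK$ for some $c>0$ if and only if
it is a Euclidean ball centered at the origin.
\end{theorem}

\subsection{Earlier rigidity results}

For the classical intersection body operator $I$, Fish, Nazarov,
Ryabogin and Zvavitch \cite{FNRZ} showed that the ball is a local
attractor. Milman, Shabelman and Yehudayoff \cite{MSY} proved that, for
$n\ge3$, the solutions of $I^2K=cK$ are the centered ellipsoids. This is
the fixed-point problem for $m=n-1$. Their method was adapted to
lower-order intersection bodies by C.~Lin and Xiong \cite{LX}, and to
$\II_m$ in \cite{Lin}.

The proof in \cite{Lin} needs continuous Steiner symmetrization to be a
radial perturbation of $K$. For this it uses the theory of Lipschitz
star bodies from \cite{MSY}, and it reaches that class by a Sobolev
bootstrap for the Radon transform. It then follows the chords through
their collisions, obtains strict growth by a localization argument, and
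compares the growth with a radial Taylor estimate. None of these steps
occurs below.

We keep from \cite{Lin} the variational strategy, which goes back to
\cite{MSY}, and the weighted graph formula \eqref{eq:graph} with its
expansion into strips. We also keep the reduction of periodic points to
fixed points by a monotone quantity, a device related to Boyd's power
method \cite{Boyd}. Everything we take from \cite{Lin} is proved again
here. Sliding intervals and applying Brunn's concavity principle is the
method of Rogers \cite{Rogers} and of Brascamp, Lieb and Luttinger
\cite{BLL}. Continuous symmetrization was used to prove symmetry of
stationary states by Brock \cite{Brock} and by Carrillo, Hittmeir,
Volzone and Yao \cite{CHVY}. What we add is the reversal of time,
together with the factorization described next.

\subsection{The idea of the proof}

Fix a direction $u$, and move each chord of $K$ parallel to $u$
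\emph{away} from $u^\perp$, so that the height of its midpoint is
multiplied by $1+t$. Call the resulting set $K_t$. The chords stay
disjoint, however many there are. The Brunn--Minkowski inequality shows
that the $(m+1)$st moment of the section volumes decreases at a positive
rate, unless $K$ is symmetric about $u^\perp$.

The same set $K_t$ is obtained by shrinking each chord about its
midpoint by the factor $1/(1+t)$ and then stretching $\R^n$ by the
factor $1+t$ in the direction $u$. The first step removes a thin layer
of known volume along $\partial K$. At a fixed point the first variation
of the moment is constant on $\partial K$, so the loss can be estimated
whatever the shape of the layer. The second step is linear, and its
effect is explicit. When $u$ runs through an orthonormal basis, the two
contributions cancel in the sum, as in a Pohozaev identity. Hence no
rate of decrease can be positive.

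Section~\ref{sec:prelim} records the first variation and
Section~\ref{sec:graph} the graph formula. Section~\ref{sec:flow} proves
the strict decrease. Fixed points are classified in
Section~\ref{sec:fixed}, and periodic points in
Section~\ref{sec:periodic}.

\section{Preliminaries and the first variation}\label{sec:prelim}

From now on $q=m+1$, so that $q$ is an integer and $2\le q<n$. For a
bounded Borel set $A\subset\R^n$ put
\[
 \Psi(A)=\int_{G(n,m)}|A\cap\xi|^q\,d\nu(\xi)<\infty .
\]
We shall use the Brunn--Minkowski inequality in the following form
\cite{Gardner}: for bounded open convex sets $C_0,C_1\subset\R^m$ and
$0<\lambda<1$,
\begin{equation}\label{eq:BM}
 |(1-\lambda)C_0+\lambda C_1|\ge|C_0|^{1-\lambda}|C_1|^{\lambda}.
\end{equation}

Let $K$ be a star body. By uniform continuity of $\rho_K$, the volume
$|K\cap O\xi|$ depends continuously on the orthogonal map $O$, uniformly
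in $\xi$. Thus \eqref{eq:operator} is positive and continuous in $v$,
and $\II_mK$ is a star body. We extend radial functions to
$\R^n\setminus\{0\}$ so that they are homogeneous of degree $-1$, and set
\[
 U_K=\rho_{\II_mK}^{\,n-m}.
\]
This function is positive and continuous away from the origin, and it
is locally integrable.

\begin{lemma}[Tangent inequality]\label{lem:tangent}
For every star body $K$ and every bounded Borel set $A$,
\begin{gather}
 \int_AU_K\,dx=\int_{G(n,m)}|K\cap\xi|^{q-1}\,|A\cap\xi|\,d\nu(\xi),
 \label{eq:dual}\\
 \Psi(A)-\Psi(K)\ge q\int_{\R^n}(\one_A-\one_K)\,U_K\,dx .
 \label{eq:tangent}
\end{gather}
\end{lemma}

\begin{proof}
Put $f(v)=\int_0^\infty\one_A(rv)r^{m-1}\,dr$. In polar coordinates,
$\int_AU_K=\int_{\Sph^{n-1}}fU_K$ and
$|A\cap\xi|=\int_{\Sph^{n-1}\cap\xi}f$. So each side of \eqref{eq:dual}
is $\sigma_m$ times the integral of $f(v)|K\cap\xi|^{q-1}$ against the
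unique invariant probability on the pairs $(v,\xi)$ with
$v\in\Sph^{n-1}\cap\xi$. To obtain \eqref{eq:tangent}, integrate the
inequality $\beta^q-\alpha^q\ge q\alpha^{q-1}(\beta-\alpha)$ with
$\alpha=|K\cap\xi|$ and $\beta=|A\cap\xi|$.
\end{proof}

We note two consequences of \eqref{eq:dual}. First, $|A|>0$ implies
$\Psi(A)>0$. Second, if $\II_mK=cK$, then $U_K=(c\rho_K)^{n-m}$, and
polar coordinates give $\Psi(K)=\int_KU_K=\frac nm c^{n-m}|K|$. Since
$\rho_K=1$ on $\partial K$, we obtain
\begin{equation}\label{eq:boundary}
 U_K=\frac mn\,\frac{\Psi(K)}{|K|}\quad\text{on }\partial K
 \qquad\text{whenever }\II_mK=cK .
\end{equation}

\section{Section moments in graph coordinates}\label{sec:graph}

Fix $u\in\Sph^{n-1}$. An $m$-plane that does not contain $u$ is a graph
\[
 \xi(E,a)=\{y+\ip ay u:y\in E\}
\]
for a unique $m$-dimensional subspace $E\subset u^\perp$ and a unique
$a\in E$. The map $y\mapsto y+\ip ayu$ fixes $E\cap a^\perp$ and sends
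$a$ to $a+|a|^2u$. Hence, for $\xi=\xi(E,a)$,
\begin{equation}\label{eq:jacobian}
 |P_\xi u|^2=\frac{|a|^2}{1+|a|^2},\qquad
 |A\cap\xi|=\sqrt{1+|a|^2}\;Q_A(E,a),
\end{equation}
where $P_\xi$ is the orthogonal projection onto $\xi$ and
$Q_A(E,a)=\int_E\one_A(y+\ip ayu)\,dy$.

\begin{lemma}[Haar measure; cf.\ {\cite[Section 4]{Lin}}]\label{lem:haar}
Let $dE$ be the suitably normalized Haar measure on $G(u^\perp,m)$. For
every Borel function $g\ge0$ on $G(n,m)$,
\[
 \int g\,d\nu=\int\!\!\int_E g(\xi(E,a))\,(1+|a|^2)^{-n/2}\,da\,dE .
\]
\end{lemma}

\begin{proof}
Define $\varphi\in[0,\pi/2]$ by $\sin\varphi=|P_\xi u|$. The law of
$\varphi$ under $\nu$ is the same as when $\xi$ is fixed and $u$ is
uniform on the sphere. Its density is therefore proportional to
$\sin^{m-1}\!\varphi\,\cos^{n-m-1}\!\varphi$. So almost every $\xi$ is a
graph, and $r=|a|=\tan\varphi$ has density proportional to
$r^{m-1}(1+r^2)^{-n/2}$. This proves the formula when $g$ depends only
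on $|a|$. The orthogonal maps fixing $u$ preserve both sides, and they
act transitively on the pairs $(E,a)$ with a given value of $|a|$.
Averaging $g$ over this group reduces the general case to the one just
treated.
\end{proof}

Put $w(r)=(1+r^2)^{-(n-q)/2}$. Since $q<n$, we have $w'<0$ on
$(0,\infty)$ and $w(\infty)=0$. Lemma~\ref{lem:haar} and
\eqref{eq:jacobian} give
\begin{equation}\label{eq:graph}
 \Psi(A)=\int\!\!\int_E w(|a|)\,Q_A(E,a)^q\,da\,dE .
\end{equation}
We use this formula in two ways. Writing $Q_A^q$ as an integral over
$\mathbf y=(y_1,\dots,y_q)\in E^q$, we get from Tonelli's theorem
\begin{equation}\label{eq:fiber}
 \begin{gathered}
 \Psi(A)=\int\!\!\int_{E^q}J_A(E,\mathbf y)\,d\mathbf y\,dE,\\
 J_A(E,\mathbf y)=\int_E w(|a|)\prod_{i=1}^q\one_A(y_i+\ip a{y_i}u)\,da .
 \end{gathered}
\end{equation}
Next, let $T_t$ be the linear map that fixes $u^\perp$ and sends $u$ to
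$(1+t)u$, where $t\ge0$. Then $Q_{T_tA}(E,(1+t)a)=Q_A(E,a)$. Replacing
$a$ by $(1+t)a$ in \eqref{eq:graph} for $T_tA$ multiplies the weight
$w(|a|)$ by
\[
 (1+t)^m\,\frac{w((1+t)|a|)}{w(|a|)}
 =(1+t)^m\bigl(1+(2t+t^2)|P_\xi u|^2\bigr)^{-(n-q)/2}.
\]
Therefore, as $t\downarrow0$,
\begin{equation}\label{eq:stretch}
 \Psi(T_tA)=\Psi(A)
 +t\int|A\cap\xi|^q\bigl(m-(n-q)|P_\xi u|^2\bigr)\,d\nu+O(t^2)\,\Psi(A),
\end{equation}
where the implied constant does not depend on $A$.

\section{Reversed Steiner symmetrization and strict decrease}
\label{sec:flow}

\subsection{The deformation}

Let $K$ be a star body, with interior $\Omega$. Then $K$ is the closure
of $\Omega$, and by polar coordinates the two sets have the same volume
and the same central section volumes. Fix $u\in\Sph^{n-1}$. A
\emph{chord over} $y\in u^\perp$ is a connected component of
$\Omega\cap(y+\R u)$. It has the form $\{y+su:|s-b|<\ell\}$, and its
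endpoints lie on $\partial K$. There are at most countably many chords
over each $y$.

For $x\in\Omega$, let $b(x)$ and $\ell(x)$ be the parameters of the
chord through $x$. These are Borel functions, because the distances from
$x$ to the upper and lower endpoints of its chord are lower
semicontinuous. For $t\ge0$ define the bounded Borel sets
\begin{equation}\label{eq:flow}
 L_t=\Bigl\{x\in\Omega:|\ip xu-b(x)|<\frac{\ell(x)}{1+t}\Bigr\},
 \qquad K_t=T_tL_t .
\end{equation}
The set $L_t$ is the union of the chords, each shrunk about its
midpoint. In particular $|L_t|=|K|/(1+t)$, and $L_t$ increases to
$\Omega$ as $t\downarrow0$. Since $T_t$ is injective, $K_t$ is the
\emph{disjoint} union of the translated chords
\begin{equation}\label{eq:chords}
 \{y+su:|s-(1+t)b|<\ell\}.
\end{equation}
The sets $K_t$ need not be star-shaped. The quantity we study is the
rate of decrease
\[
 \delta(u)=\liminf_{t\downarrow0}\frac{\Psi(K)-\Psi(K_t)}t .
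\]

\subsection{The inequality for strips}

\begin{lemma}[Moving strips]\label{lem:strips}
Let $y_1,\dots,y_q\in E\setminus\{0\}$, $b_i\in\R$ and $\ell_i>0$. Put
\[
 C(s)=\{a\in E:|\ip a{y_i}-sb_i|<\ell_i\text{ for all }i\},
 \qquad F(s)=\int_{C(s)}w(|a|)\,da,
\]
and suppose that $F(1)<\infty$. There is $\kappa\ge0$ such that
\[
 F(1+t)\le F(1)-\kappa t\qquad(0<t\le1).
\]
If $C(1)\ne\emptyset$ and every $b_i$ is nonzero, we can take $\kappa>0$.
\end{lemma}

\begin{proof}
Let $B_r$ be the open centered ball of radius $r>0$ in $E$, and let
$f_r(s)=|C(s)\cap B_r|$. Since $w(|a|)=\int_{|a|}^\infty|w'(r)|\,dr$,
\[
 F(s)=\int_0^\infty f_r(s)\,|w'(r)|\,dr .
\]
The set $\{(a,s):a\in C(s)\cap B_r\}$ is convex and symmetric about the
origin. So $f_r$ is even, and it is log-concave by \eqref{eq:BM}. As
$f_r(0)>0$, the ratio $\theta_r=f_r(1)/f_r(0)$ is defined and lies in
$[0,1]$. Log-concavity at the points $0$, $1$, $1+t$ gives
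$f_r(1)^{1+t}\ge f_r(0)^tf_r(1+t)$. With the arithmetic--geometric mean
inequality, this yields
\[
 f_r(1+t)\le f_r(1)\,\theta_r^{\,t}\le f_r(1)\bigl(1-t(1-\theta_r)\bigr).
\]
Integrating in $r$ proves the inequality with
\[
 \kappa=\int_0^\infty f_r(1)\,(1-\theta_r)\,|w'(r)|\,dr .
\]

Now assume that $C(1)\ne\emptyset$ and that every $b_i$ is nonzero.
Choose $j$ so that $r_0=\ell_j/|y_j|$ is minimal. Then
$B_{r_0}\subset C(0)$. On $B_{r_0}$ the function $\ip a{y_j}$ takes
every value in $(-\ell_j,\ell_j)$. Since $b_j\ne0$, the set $C(1)$
misses a nonempty open part of $B_{r_0}$, and so $\theta_{r_0}<1$. On
the other hand $\theta_r>0$ for large $r$, because $C(1)$ is open and
nonempty. The function $r\mapsto\theta_r$ is continuous, so
$0<\theta_r<1$ on some interval. Hence $\kappa>0$.
\end{proof}

\begin{proposition}[Strict decrease]\label{prop:decrease}
For every star body $K$ and every $u\in\Sph^{n-1}$ we have
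$\delta(u)\ge0$. If $\delta(u)=0$, then $K$ is symmetric about $u^\perp$.
\end{proposition}

\begin{proof}
For almost every $(E,\mathbf y)$, all the $y_i$ are nonzero and
$J_\Omega(E,\mathbf y)<\infty$. Fix such a pair. Each choice of one
chord over each $y_i$ provides the data $b_i,\ell_i$ of
Lemma~\ref{lem:strips}. Since the translated chords \eqref{eq:chords}
are disjoint,
\[
 J_{K_t}(E,\mathbf y)=\sum F(1+t)\qquad(t\ge0),
\]
where the sum runs over the countable, possibly empty, set of choices.
As $K_0=\Omega$, the lemma gives
\begin{equation}\label{eq:quotient}
 \frac{J_\Omega(E,\mathbf y)-J_{K_t}(E,\mathbf y)}t\ge\sum\kappa\ge0
 \qquad(0<t\le1).
\end{equation}
By \eqref{eq:fiber}, $\delta(u)\ge0$.

Let $N=\{x\in\Omega:b(x)\ne0\}$ be the union of the off-center chords.
If $J_N(E,\mathbf y)>0$, then some choice consists of off-center chords
and has $C(1)\ne\emptyset$, so $\sum\kappa>0$. If $|N|>0$, then
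$\Psi(N)>0$, and by \eqref{eq:fiber} we have $J_N>0$ on a set of
positive measure. Fatou's lemma, applied to the left side of
\eqref{eq:quotient} along a sequence $t\downarrow0$ that realizes
$\delta(u)$, then gives $\delta(u)>0$.

Thus $\delta(u)=0$ forces $|N|=0$. In that case $\Omega\setminus N$ is
dense in $K$. It is a union of centered chords, so it is symmetric about
$u^\perp$, and so is its closure $K$.
\end{proof}

\section{Rigidity of fixed points}\label{sec:fixed}

We now estimate the same rate from above, using the two steps in
\eqref{eq:flow}.

\begin{proposition}[The rate at a fixed point]\label{prop:upper}
If $K$ is a star body and $\II_mK=cK$ with $c>0$, then for every
$u\in\Sph^{n-1}$,
\begin{equation}\label{eq:upper}
 \delta(u)\le(n-q)\int_{G(n,m)}|K\cap\xi|^q
 \Bigl(|P_\xi u|^2-\frac mn\Bigr)\,d\nu(\xi).
\end{equation}
\end{proposition}

\begin{proof}
The set $\Omega\setminus L_t$ has volume $t|K|/(1+t)$. Each of its
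points is within distance $t\operatorname{diam}K$ of an endpoint of its
chord, and hence of $\partial K$. Since $U_K$ is uniformly continuous
near $\partial K$, \eqref{eq:boundary} gives
\[
 \int_{\Omega\setminus L_t}U_K\,dx=t\,\frac mn\,\Psi(K)+o(t).
\]
By the tangent inequality \eqref{eq:tangent},
\[
 \Psi(K)-\Psi(L_t)\le t\,\frac{qm}n\,\Psi(K)+o(t).
\]
For every $\xi$, the volume $|L_t\cap\xi|$ increases to $|K\cap\xi|$ as
$t\downarrow0$. So \eqref{eq:stretch} with $A=L_t$, together with
dominated convergence, gives
\[
 \Psi(L_t)-\Psi(K_t)
 =t\int|K\cap\xi|^q\bigl((n-q)|P_\xi u|^2-m\bigr)\,d\nu+o(t).
\]
Add the last two displays and use $qm/n-m=-(n-q)m/n$.
\end{proof}

\begin{theorem}[Fixed points]\label{thm:fixed}
A star body $K$ with $\II_mK=cK$ for some $c>0$ is a centered ball.
\end{theorem}

\begin{proof}
Extend an arbitrary unit vector $u=e_1$ to an orthonormal basis
$e_1,\dots,e_n$. For every $\xi$ we have
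$\sum_j|P_\xi e_j|^2=\operatorname{tr}P_\xi=m$. Summing \eqref{eq:upper}
over the basis therefore gives
\[
 \delta(e_1)+\dots+\delta(e_n)\le0 .
\]
By Proposition~\ref{prop:decrease} each term is nonnegative. Hence
$\delta(u)=0$, and $K$ is symmetric about $u^\perp$. Any two unit
vectors are exchanged by some reflection, so $\rho_K$ is constant on the
sphere.
\end{proof}

\section{Monotonicity under iteration and periodic points}
\label{sec:periodic}

The quotient $\mathcal E(K)=\Psi(K)/|K|^{qm/n}$ is invariant under
dilations. Its monotonicity, which is \cite[Theorem 1.2]{Lin}, also
follows from the tangent inequality.

\begin{lemma}[Strict monotonicity]\label{lem:lyapunov}
For every star body $K$ we have $\mathcal E(\II_mK)\ge\mathcal E(K)$.
If equality holds, then $\II_mK$ is a dilate of $K$.
\end{lemma}

\begin{proof}
Let $L$ be the dilate of $\II_mK$ with $|L|=|K|$. Then
$U_K=\tau\rho_L^{\,n-m}$ for some $\tau>0$. So $U_K>\tau$ in the
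interior of $L$, and $U_K<\tau$ outside $L$. By \eqref{eq:tangent} and
the equality of volumes,
\[
 \Psi(L)-\Psi(K)\ge q\int(\one_L-\one_K)(U_K-\tau)\,dx
 =q\int_{K\triangle L}|U_K-\tau|\,dx .
\]
The last integral is positive unless $|K\triangle L|=0$. In that case
$K=L$, because both radial functions are continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\II_m^{\,k}K=cK$, then by Lemma~\ref{lem:lyapunov},
\[
 \mathcal E(K)\le\mathcal E(\II_mK)\le\dots\le\mathcal E(\II_m^{\,k}K)
 =\mathcal E(K).
\]
The first inequality is thus an equality, so $\II_mK$ is a dilate of
$K$. By Theorem~\ref{thm:fixed}, $K$ is a centered ball. Conversely,
\eqref{eq:operator} shows that $\II_m$ maps centered balls to centered
balls, and hence so does $\II_m^{\,k}$.
\end{proof}

\begin{remark}[Other indices]
The relation $q=m+1$ served only to make $q$ an integer with
$2\le q<n$. The proof applies without change to $\II_{m,q}$ for every
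such $q$ and every $1\le m\le n-1$. At $q=n$ the weight $w$ is constant
and the strictness in Lemma~\ref{lem:strips} is lost, in agreement with
the ellipsoidal fixed points of \cite{MSY}.
\end{remark}

\end{document}
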